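# Optimal operator estimates in the stochastic homogenization of evolutionary equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Neukamm, Varga and Waurick proved that the unfolded solution operators of evolutionary equations with random block-diagonal material laws converge in the weak operator topology. We prove error estimates of optimal order for symmetric first-order systems of constant rank, in media that are finite-range functions of independent random variables. The material law may be fully coupled, non-symmetric, dispersive and merely measurable in the fast variable. On $\mathbb R^n$ the estimates hold in operator norm, with rates $\varepsilon^{1/2}$, $\varepsilon|\log\varepsilon|^{1/2}$ and $\varepsilon$ for $n=1$, $n=2$ and $n\ge3$. We also obtain an estimate on arbitrary open sets with arbitrary dissipative boundary conditions. In the abstract setting we upgrade weak to strong convergence.

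## 1. Known results and what is new

We study evolutionary equations in the sense of Picard [P],
$$
\big(M(\partial_t,x,\tau_{x/\varepsilon}\omega)+A\big)u_\varepsilon=f. \tag{1}
$$

The main theorem of Neukamm, Varga and Waurick [NVW, Theorem 4.10] states that the unfolded solution operators converge in the weak operator topology when $M$ is block diagonal. It gives no rate. They prove strong convergence separately for two evolutionary examples. The best results on rates known to me are the following.

* **Periodic media.** Operator estimates of order $\varepsilon$ go back to Birman and Suslina [BS]. In Picard's framework they are due to Cooper and Waurick [CW] for stationary problems, and to Cooper, Essadeq and Waurick [CEW] for wave, heat and thermoelastic equations on $\mathbb R^n$. For time-dependent Maxwell equations see [DS, CH].
* **Random divergence-form equations.** Optimal corrector bounds are proved in [GO, GNO, AKM]. Optimal error estimates for the wave equation are in [DGR].
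* **Random differential forms.** Dario [Da] obtained a non-optimal algebraic rate for the static problem.
* **Random first-order systems.** Dang, Gorb and Jiménez Bolaños [DGJ] prove abstract strong corrector convergence. They also derive annealed rates from a low-frequency "density of states" hypothesis on the corrector and flux. They import that hypothesis from the divergence-form theory, check it for a Dirac model, and assume it for their random Maxwell rates (Proposition 6.4). They obtain the boundary-layer rate $\varepsilon^{1/2}$ for Dirichlet problems on $C^3$ domains.

This paper proves three theorems.

1. **Theorem 1**, the main result, gives optimal rates for the time-dependent problem (1). It applies to every symbol of constant rank, with no hypothesis on the correctors and no smallness of the contrast.
2. **Theorem 2** proves the density-of-states bound with the optimal exponent for every such symbol. When the cell problem reduces to an elliptic system in divergence form, bounds of this kind are known from the works above. The proof here needs no such reduction and uses neither a Caccioppoli inequality nor large-scale regularity.
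3. **Theorem 3** gives strong convergence in the abstract setting of [NVW], for arbitrary material laws and data. It uses a skew-adjointness property that is implicit in [NVW]. An example shows that this property cannot be omitted.

## 2. Setting and main theorem

### The operator

Let $A_1,\dots,A_n$ be Hermitian $N\times N$ matrices. Assume that $\mathbb A(k)=\sum_l k_lA_l$ has the same rank $r_0$ for all $k\in\mathbb R^n\setminus\{0\}$. For $k\neq0$, let $P(k)$ be the orthogonal projection onto $\ker\mathbb A(k)$, and put $P(0)=0$. Let $V\subset\mathbb C^N$ be the span of the ranges of all the $P(k)$.

Write $\det(\lambda-\mathbb A(k))=\lambda^{N-r_0}p(\lambda,k)$. The polynomials $p_0(k)=p(0,k)$ and $\mathbb B(k)=p(\mathbb A(k),k)$ are homogeneous of degree $r_0$. Diagonalizing $\mathbb A(k)$ shows that, for $k\ne0$,
$$
p_0(k)\neq0,\qquad \mathbb B(k)=p_0(k)P(k),\qquad \mathbb A(k)\mathbb B(k)=0. \tag{2}
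$$
Thus $\mathbb B$ is a potential in the sense of Raiță [R]. The symbol $P$ is homogeneous of degree zero and smooth away from $0$. The pseudoinverse satisfies $|\mathbb A(k)^+|\le C/|k|$.

Let $Q\subset\mathbb R^n$ be open. Let $A$ be any m-accretive operator in $L^2(Q)^N$ that extends $\sum_l A_l\partial_l$ on $C_c^\infty(Q)^N$. This includes all skew-adjoint realizations. For bounded $M$ with $\operatorname{Re}M\ge c>0$, the operator $M+A$ has an inverse of norm at most $1/c$.

### The medium

Let $X=(X_i)_{i\in\mathbb Z^n}$ be independent and identically distributed, with values in a standard Borel space. Let $y$ be uniform on $[0,1)^n$ and independent of $X$. On the space $\Omega$ of pairs $\omega=(X,y)$ we use the ergodic, measure-preserving action
$$
\tau_x(X,y)=\big((X_{i+\lfloor x+y\rfloor})_i,\ x+y-\lfloor x+y\rfloor\big).
$$
Fix $\ell\ge1$. A random variable is *local* if it depends only on $y$ and $(X_i)_{|i|\le\ell}$. Local variables describe random checkerboards, Poisson inclusions of bounded size, and periodic media.

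Put $\mathfrak h=L^2(\Omega)^N$. By Stone's theorem, $\phi\circ\tau_x=e^{\mathrm i x\cdot D}\phi$ for a tuple $D$ of commuting self-adjoint operators, and $1_{\{0\}}(D)=\mathbb E$. Set $\Pi=P(D)$ and $D_x=-\mathrm i\nabla_x$.

The unfolding operator of [NVW] is the unitary map $\mathcal T_\varepsilon w(x,\omega)=w(x,\tau_{-x/\varepsilon}\omega)$ on $L^2(Q;\mathfrak h)$. We write $A_\varepsilon=\mathcal T_\varepsilon A\mathcal T_\varepsilon^{-1}$.

### The material law

Fix $\nu>0$. Unlabelled norms are $L^2$ norms in all variables present, with the measure $e^{-2\nu t}dt$ in time. The Fourier–Laplace transform turns $\partial_t$ into multiplication by $z\in\nu+\mathrm i\mathbb R$, and (1) is solved separately for each $z$.

Let $M(z,x,\omega)\in\mathbb C^{N\times N}$ be measurable, with $x\in\mathbb R^n$. Write $\|\cdot\|_{\rm Lip}$ for the supremum norm in $(x,\omega)$ plus the uniform Lipschitz constant in $x$. We assume the following for $\operatorname{Re}z=\nu$, with constants $0<c<\Lambda$.

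* **(M1)** $\operatorname{Re}M\ge c$ and $\|M(z)\|_{\rm Lip}\le\Lambda|z|$.
* **(M2)** Each $M(z,x,\cdot)$ is local.
* **(M3)** For each $z$ there is a constant matrix $\Theta(z)$, commuting with every $P(k)$, such that $\|\Theta(z)M(z)\|_{\rm Lip}\le\Lambda$ and $\operatorname{Re}\langle\Theta Me,e\rangle\ge c|e|^2$ for $e\in V$.

Condition (M3) says that the cell problem does not degenerate at high temporal frequencies. On a bounded set of frequencies it follows from (M1), with $\Theta=1$ and a larger $\Lambda$.

For each $(z,x)$ and $e\in\mathbb C^N$, the Lax–Milgram lemma gives a unique corrector $\chi e\in\operatorname{ran}\Pi$ with $\Pi M(e+\chi e)=0$. Define
$$
M_{\rm hom}=\mathbb E[M(1+\chi)],\qquad q=M(1+\chi)-M_{\rm hom}.
$$
Then $\mathbb E\chi=\mathbb Eq=0$ and $\Pi q=0$. Also $\operatorname{Re}M_{\rm hom}\ge c$, because $\langle M_{\rm hom}e,e\rangle=\mathbb E\langle M(e+\chi e),e+\chi e\rangle$.

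For deterministic $f$, let $u_\varepsilon$ solve (1), and put
$$
u=(M_{\rm hom}(\partial_t)+A)^{-1}f,\qquad 
\mathcal E_\varepsilon=\mathcal T_\varepsilon u_\varepsilon-(1+\chi(\partial_t))u .
$$
By unitarity, $\|\mathcal E_\varepsilon\|$ is the root-mean-square error of the two-scale expansion of $u_\varepsilon$. In the notation of [NVW], $\mathcal E_\varepsilon=(\mathcal T_\varepsilon\mathcal S_\varepsilon-\mathcal S_0)f$; see Section 6.

Extend functions on $Q$ by zero. Let $d(x)=\operatorname{dist}(x,\mathbb R^n\setminus Q)$, with $d=\infty$ if $Q=\mathbb R^n$. Define
$$
[w]_\delta^2=\|1_{\{d\le\delta\}}w\|^2+\delta^{-n}\int_{|h|\le\delta}\|w(\cdot+h)-w\|^2\,dh,
$$
where the translation is in $x$, and
$$
\rho_1(\varepsilon)=\varepsilon^{1/2},\qquad \rho_2(\varepsilon)=\varepsilon|\log\varepsilon|^{1/2},\qquad \rho_n(\varepsilon)=\varepsilon\quad(n\ge3).
$$

**Theorem 1.** *Assume (M1)–(M3). Let $0<\varepsilon\le1/2$ and $\|\partial_t^2f\|<\infty$. The constants below depend only on $\mathbb A,\ell,c,\Lambda,\nu$, and in (c) also on $Q$.*

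*(a) For every open set $Q$ and every realization $A$ as above,*
$$
\|\mathcal E_\varepsilon\|^2\le C\sum_{j\ge0,\ 2^j\varepsilon\le1}2^{-jn}[\partial_tu]_{2^j\varepsilon}^2+C\rho_n(\varepsilon)^2\|\partial_t^2f\|^2 .
$$

*(b) If $Q=\mathbb R^n$, we have the operator estimate*
$$
\|\mathcal E_\varepsilon\|\le C\rho_n(\varepsilon)\big(\|\partial_t\nabla f\|+\|\partial_t^2f\|\big).
$$
*If moreover $M$ is independent of $x$ and $f(t)\perp\ker A$ for almost every $t$, the term $\|\partial_t\nabla f\|$ can be omitted.*

*(c) If $Q$ is a bounded Lipschitz domain and $n\ge2$, then*
$$
\|\mathcal E_\varepsilon\|\le C\varepsilon^{1/2}\big(\|\partial_t\nabla u\|+\|\partial_t^2f\|\big),
$$
*where the gradient is taken in $Q$.*

*(d) The rates in (b) and (c) are attained, in each stated dimension, by examples with smooth data.*

### Scope of (M3)

Suppose $M=zM_0+M_1(z)$ satisfies (M1), with $M_0$ Hermitian and $\|M_0\|_{\rm Lip}+\sup_z\|M_1(z)\|_{\rm Lip}<\infty$. Only large $|z|$ needs checking, and (M3) holds with adjusted constants in both of the following cases.

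* **$M_0$ is uniformly positive on $V$.** Take $\Theta=z^{-1}$. This covers acoustics, elasticity, bianisotropic Maxwell systems with conductivity and memory, and Maxwell systems for differential forms of any degree. It also covers the mixed hyperbolic–parabolic equation of [NVW, §5.4].
* **$M_0=JM_0J\ge cJ$ for a constant orthogonal projection $J$ commuting with all $P(k)$.** Take $\Theta=z^{-1}J+\beta(1-J)$ with $\beta>0$ small. For $e'=Je$ and $e''=e-e'$,
$$
\operatorname{Re}\langle\Theta Me,e\rangle\ge c|e'|^2+\beta c|e''|^2-C\beta|e'||e''|-C|z|^{-1}|e|^2 .
$$
This covers heat conduction and thermoelasticity.

Condition (M3) can fail for Maxwell systems whose permittivity vanishes on a random set. The proof works frequency by frequency. Hence, without (M3), Theorem 1 still holds for data whose transform is supported in a bounded set of frequencies, with $C$ depending on that set.

## 3. The low-frequency estimate

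**Theorem 2.** *Let $a,a'$ be local random vectors and $b,b'$ local random matrices, with $|a|,|a'|,|b'|\le\Lambda$ and $|b|\le\theta<1$. Let $\varphi\in\mathfrak h$ solve $\varphi=\Pi(a+b\varphi)$, and put $Y=a'+b'\varphi$. Then*
$$
\|1_{\{0<|k|\le\lambda\}}(D)Y\|^2\le C\lambda^n\qquad(\lambda>0),
$$
*where $C$ depends only on $\mathbb A,\ell,\Lambda,\theta$.*

The use of concentration inequalities comes from [NS, GO], and the fixed-point formulation with a singular integral appears in [CN]. The mixed-norm estimate and the absorption of a high moment follow ideas of [DO, JO]. In place of elliptic regularity we use a finite-range splitting of the singular integral.

In this section, $\mathbb E_X$ and $\|\cdot\|_p$ refer to $X$ alone. The *realization* of a random variable $\phi$ is the field $\phi(x)=\phi(\tau_x(X,0))$. Its law is invariant under integer translations, and
$$
\mathbb E|\phi|^2=\mathbb E_X\int_{[0,1)^n}|\phi(x)|^2dx .
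$$
Changing $X_i$ changes the realization of a local variable only in the ball $B_i$ with centre $i$ and radius $\ell'=\ell+\sqrt n$.

We use two standard tools.

**Moment Efron–Stein inequality** [BBLM, Theorem 2]. Let $F=F(X)\in L^p$ with $2\le p<\infty$. Let $F^i$ be obtained by replacing $X_i$ with an independent copy. If $|F-F^i|\le H_i(X)$ for all $i$, then
$$
\|F-\mathbb E_XF\|_p\le C_p\Big\|\Big(\sum_iH_i^2\Big)^{1/2}\Big\|_p. \tag{3}
$$
To pass from finitely to countably many variables, condition on $(X_i)_{|i|>R}$ and let $R\to\infty$, using Kolmogorov's zero–one law.

**Singular integrals.** For every $\kappa>1$ there are $\alpha\in(0,1/4]$ and $s>2$ such that $P(D_x)$ has norm at most $\kappa$ with respect to each of the norms
$$
\|(R+|x-x_0|)^{\pm\alpha}g\|_{L^2(\mathbb R^n)}\quad(R>0,\ x_0\in\mathbb R^n),\qquad \|g\|_{L^2(\mathbb R^n;L^s_X)} . \tag{4}
$$
Indeed, $P(D_x)$ is a Calderón–Zygmund operator. It is bounded for $\alpha=1/4$, since the weights $(R+|x-x_0|)^{\pm1/2}$ are uniformly in $A_2$ [St, Ch. V]. It is bounded for $s=4$ by [BCP]. It is a contraction for $\alpha=0$ and for $s=2$. Complex interpolation gives the claim.

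### Proof of Theorem 2

Fix $\kappa>1$ with $\theta_1:=\kappa^2\theta<1$, and take $\alpha,s$ as in (4).

**Step 1: finite-range approximation.** Choose $\psi\in C_c^\infty(\{|x|<1\})$, equal to $1$ near $0$, such that
$$
\psi(x)=\int e^{\mathrm ix\cdot\xi}\hat\psi(\xi)\,d\xi,\qquad \int|\hat\psi|\le\kappa .
$$
For example, take $\psi=\psi_1*\psi_2$. Here $\psi_1$ is the normalized indicator of the ball of radius $1/3$, and $0\le\psi_2\le1$ is smooth and equals $1$ near the closure of that ball. Then $\int|\hat\psi|\le\|\psi_1\|\|\psi_2\|$, which is close to $1$ if the support of $\psi_2$ is only slightly larger.

Let $\mathcal K$ be the distribution kernel of $P(D_x)$. Away from $0$ it is smooth and bounded by $C|x|^{-n}$. Let $K_r$ be convolution with $\psi(\cdot/r)\mathcal K$. This operator has range $r$ and symbol
$$
P_r(k)=\int P(k-\xi/r)\hat\psi(\xi)\,d\xi .
$$
Thus $K_r$ is a superposition, of total mass at most $\kappa$, of the operators $e^{\mathrm ix\cdot\xi/r}P(D_x)e^{-\mathrm ix\cdot\xi/r}$. Consequently $K_r$ and $K_r^*$ have norm at most $\kappa^2$ in $L^2$ and in all the norms (4). In these norms, $K_rb$ and $b^*K_r^*$ have norm at most $\theta_1$.

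As $L\to\infty$, we have $P_L(k)\to P(k)$ for $k\ne0$. The value $P_*:=P_L(0)$ does not depend on $L$. Hence $P_L(D)\to\Pi+P_*\mathbb E$ strongly. Put $e_*=-P_*\mathbb E(a+b\varphi)$, and define $\varphi_L\in\mathfrak h$ by
$$
\varphi_L=e_*+P_L(D)(a+b\varphi_L).
$$
Since $\|P_L(D)b\|\le\theta_1$, we have $|e_*|+\|\varphi_L\|\le C$ and $\varphi_L\to\varphi$ in $\mathfrak h$.

On realizations, $P_L(D)$ acts as the compactly supported convolution $K_L$. So the realization $v$ of $\varphi_L$ solves
$$
v=e_*+K_L(a+bv). \tag{5}
$$
Let $L^2_{\rm uloc}$ denote the functions with uniformly bounded $L^2$ norms on unit balls. By the finite range, $(K_rb)^m$ has norm at most $C\theta_1^m(1+mr)^{n/2}$ on this space. Therefore $1-K_rb$ is invertible there, with a deterministic bound $C(r)$.

In particular, (5) determines $v$ for every $X$. The variables
$$
Z_i=1+\|v\|_{L^2(B_i)}
$$
are identically distributed and bounded by a constant depending on $L$. All constants below are independent of $L$.

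**Step 2: sensitivity.** For a deterministic, compactly supported $g\in L^2(\mathbb R^n)^N$, consider
$$
F=\int\langle a'+b'v,g\rangle\,dx. \tag{6}
$$
A superscript $i$ denotes resampling of $X_i$. Subtracting two copies of (5) gives
$$
v^i-v=(1-K_Lb^i)^{-1}K_L\big[a^i-a+(b^i-b)v\big].
$$
The bracket is supported in $B_i$, so $\|v^i-v\|_{L^2(\mathbb R^n)}\le CZ_i$. Subtracting in the other order gives
$$
v-v^i=(1-K_Lb)^{-1}K_L\sigma_i,\qquad \sigma_i=a-a^i+(b-b^i)v^i .
$$
Here $\sigma_i$ is supported in $B_i$ and $\|\sigma_i\|_{L^2}\le CZ_i$.

Put $\tilde g=K_L^*(1-b^*K_L^*)^{-1}(b')^*g$ and $G=|g|+|\tilde g|$. Then
$$
F-F^i=\int\langle\sigma_i,\tilde g\rangle+\int\big\langle a'-(a')^i+(b'-(b')^i)v^i,\,g\big\rangle ,
$$
so $|F-F^i|\le CZ_i\|G\|_{L^2(B_i)}$. This bound depends only on $X$. By (3),
$$
\|F-\mathbb E_XF\|_p\le C_p\Big\|\Big(\sum_iZ_i^2\|G\|_{L^2(B_i)}^2\Big)^{1/2}\Big\|_p . \tag{7}
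$$
By the Neumann series, each norm (4) of $G$ is at most $C$ times the same norm of $g$.

**Step 3: moments.** We claim that $N_p:=\|Z_0\|_p\le C_p$ for every $p>n/\alpha$ and all large $L$. Let $1\le r\le L$ and set
$$
h=e_*+(K_L-K_r)(a+bv).
$$
Then (5) becomes $v=h+K_r(a+bv)$, that is,
$$
v=\sum_{m\ge0}(K_rb)^m(h+K_ra). \tag{8}
$$

Because $\psi=1$ near $0$, the kernel of $K_L-K_r$ is smooth and bounded by $C(r+|x|)^{-n}$. Hence each component of $h(x_0)-e_*$ has the form (6), with $(a',b')=(a,b)$ and $|g(x)|\le C(r+|x-x_0|)^{-n}$.

Let $w(x)=(1+|x-x_0|/r)^\alpha$. For every $X$ we have $\|wG\|_{L^2}\le C\|wg\|_{L^2}\le Cr^{-n/2}$. The balls $B_i$ have bounded overlap, and $w$ is comparable to $w(i)$ on $B_i$. Therefore
$$
\sum_iZ_i^2\|G\|_{L^2(B_i)}^2\le Cr^{-n}\sup_i\frac{Z_i^2}{w(i)^2}.
$$
Since $p\alpha>n$,
$$
\mathbb E_X\sup_i\frac{Z_i^p}{w(i)^p}\le N_p^p\sum_iw(i)^{-p}\le C_pr^nN_p^p .
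$$
Writing $h'=h-\mathbb E_Xh$, we conclude from (7) that
$$
\sup_x\|h'(x)\|_p\le C_p\,r^{-n/2+n/p}N_p. \tag{9}
$$

The function $\mathbb E_Xh$ is periodic. Its $L^2$ norm on a unit cube is at most
$$
\|e_*+(P_L-P_r)(D)(a+b\varphi_L)\|\le C.
$$
So $\mathbb E_Xh+K_ra$ contributes at most $C(r)$ to $\|v\|_{L^2(B_0)}$ in (8).

For $h'$, use the finite range together with the weight $(1+|x|)^{-\alpha}$:
$$
\|(K_rb)^mh'\|_{L^2(B_0)}\le C\theta_1^m\big\|(1+|x|)^{-\alpha}h'\big\|_{L^2(\{|x|\le\ell'+mr\})}.
$$
By Minkowski's inequality, the $L^p_X$ norm of the right side is at most
$$
C\theta_1^m(\ell'+mr)^{n/2-\alpha}\sup_x\|h'(x)\|_p.
$$
Summing over $m$ and using (9), we obtain
$$
N_p\le C(r)+C_p\,r^{n/p-\alpha}N_p .
$$
Fix $r$ so large that $C_pr^{n/p-\alpha}\le1/2$. Since $N_p<\infty$ by Step 1, the claim follows for all $L\ge r$.

**Step 4: variance.** Choose $p>n/\alpha$ with $1/p+1/s\le1/2$. Apply (7) with exponent $2$, followed by Hölder's and Minkowski's inequalities:
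$$
\operatorname{Var}_XF\le CN_p^2\sum_i\big\|\,\|G\|_{L^2(B_i)}\big\|_s^2\le C\|G\|_{L^2(\mathbb R^n;L^s_X)}^2\le C\|g\|_{L^2}^2 .
$$
Letting $L\to\infty$ gives $\operatorname{Var}_X\int\langle Y(x),g(x)\rangle dx\le C\|g\|_{L^2}^2$.

Apply this to the averages over $y+[0,R)^n$, with $R\in\mathbb N$. By periodicity of $\mathbb E_XY(x)$, each such average has expectation $\mathbb EY$. Integration over $y$ yields
$$
\Big\|R^{-n}\int_{[0,R)^n}e^{\mathrm ix\cdot D}(Y-\mathbb EY)\,dx\Big\|^2\le CR^{-n}.
$$
The multiplier $R^{-n}\int_{[0,R)^n}e^{\mathrm ix\cdot k}dx$ has modulus at least $2^{-n}$ for $|k|\le1/R$. For $\lambda\le1$, take $R=\lfloor1/\lambda\rfloor$. For $\lambda>1$, use $\|Y\|\le C$. ∎

## 4. Proof of the upper bounds

Fix $z$ with $\operatorname{Re}z=\nu$, and note that $|z|\ge\nu$. Define
$$
\Delta_0=1_{\{|k|>1/2\}}(D),\qquad \Delta_j=1_{\{2^{-j-1}<|k|\le2^{-j}\}}(D)\quad(j\ge1).
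$$
These projections are mutually orthogonal and sum to $1-\mathbb E$. Put $\delta_j=2^j\varepsilon$.

**Lemma 1.** *As functions of $x$ with values in $L^2(\Omega)^{N\times N}$, both $\Delta_j\chi$ and $|z|^{-1}\Delta_jq$ are bounded and Lipschitz with constants $C2^{-jn/2}$. Moreover, $\chi$ and $|z|^{-1}M_{\rm hom}$ are bounded and Lipschitz with constants $C$.*

*Proof.* Let $\pi$ be the orthogonal projection onto $V$, let $|e|=1$, and let $\gamma=c/\Lambda^2$. Put
$$
a=-\gamma\Theta Me,\qquad b=\pi(1-\gamma\Theta M)\pi .
$$
By (M3), $|a|\le1$ and $|b|\le\theta:=(1-c^2/\Lambda^2)^{1/2}$. Since $\Theta$ commutes with $\Pi$ and $\pi\Pi=\Pi\pi=\Pi$, the cell equation gives $\chi e=\Pi(a+b\chi e)$. Hence $\|\chi e\|\le C$. Theorem 2, applied to $\chi e$ and to $|z|^{-1}M(e+\chi e)$, gives the uniform bounds for $j\ge1$. For $j=0$ the $L^2$ bound suffices.

For the Lipschitz bounds, fix $x\ne x'$. Replace $M$ in the definitions of $a$ and $b$ by
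$$
M_\zeta=M(x)+\zeta\big(M(x')-M(x)\big),\qquad \zeta\in\mathbb C,\quad |\zeta|\le\beta/|x-x'| .
$$
For a small constant $\beta$ we have $|b_\zeta|\le(1+\theta)/2$, $|a_\zeta|\le C$ and $|M_\zeta|\le C|z|$. The functions $\varphi_\zeta=(1-\Pi b_\zeta)^{-1}\Pi a_\zeta$ and $|z|^{-1}M_\zeta(e+\varphi_\zeta)$ are holomorphic in $\zeta$. By Theorem 2 they satisfy the same uniform bounds on this disc.

If $|x-x'|\le\beta/2$, Cauchy's estimate between $\zeta=0$ and $\zeta=1$ gives the Lipschitz bounds. Otherwise they follow from the uniform bounds. ∎

The next lemma constructs test functions that vanish near $\partial Q$, so the boundary condition plays no role. Each frequency band has its own boundary-layer width.

**Lemma 2.** *Let $\Phi,\Gamma\in L^2(Q;\operatorname{ran}\Delta_j)$ satisfy $\Pi\Phi=\Phi$ and $\Pi\Gamma=0$. There are $w,w'\in\operatorname{dom}A_\varepsilon$ such that $w$, $w'$ and $A_\varepsilon w'$ take values in $\operatorname{ran}\Delta_j$, and*
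$$
A_\varepsilon w=0,\qquad \|w-\Phi\|\le C[\Phi]_{\delta_j},\qquad \|w'\|\le C\delta_j\|\Gamma\|,\qquad \|A_\varepsilon w'+\Gamma\|\le C[\Gamma]_{\delta_j}.
$$

*Proof.* Write $\delta=\delta_j$. Let $\eta_\delta$ be a standard mollifier supported in $\{|x|\le\delta/2\}$, and put $S\Psi=\eta_\delta*(1_{\{d>\delta\}}\Psi)$. This function and all its derivatives belong to $H^1_0(Q;\mathfrak h)$. Write $S\Psi=\eta_\delta*\Psi-\eta_\delta*(1_{\{d\le\delta\}}\Psi)$, and use $\int\eta_\delta=1$ and $\int\nabla^m\eta_\delta=0$. This gives
$$
\|S\Psi-\Psi\|+\delta^m\|\nabla^mS\Psi\|\le C_m[\Psi]_\delta\qquad(m\ge1). \tag{10}
$$

Suppose $\Psi\in H_0^1(Q;\mathfrak h)$ has bounded spectral support with respect to $D$. Then $\mathcal T_\varepsilon^{-1}\Psi=e^{\mathrm ix\cdot D/\varepsilon}\Psi$ lies in $H_0^1(Q;\mathfrak h)\subset\operatorname{dom}A$, and
$$
A_\varepsilon\Psi=\mathrm i\varepsilon^{-1}\mathbb A(D+\varepsilon D_x)\Psi. \tag{11}
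$$

Define, with a sum over multi-indices $\mu$,
$$
w=\sum_{|\mu|\le r_0}\frac{\varepsilon^{|\mu|}}{\mu!}\Big(\frac{\partial^\mu\mathbb B}{p_0}\Big)(D)\,D_x^\mu S\Phi,
\qquad w'=\mathrm i\varepsilon\,\mathbb A(D)^+S\Gamma .
$$
For $j\ge1$, Taylor's formula gives $w=\mathbb B(D+\varepsilon D_x)p_0(D)^{-1}S\Phi$. By (2), (11) and $\mathbb A\mathbb A^+=1-P$ for $k\neq0$,
$$
A_\varepsilon w=0,\qquad A_\varepsilon w'=-S\Gamma-\varepsilon\mathbb A(D_x)\mathbb A(D)^+S\Gamma. \tag{12}
$$

On $\{|k|>2^{-j-1}\}$ we have $|\partial^\mu\mathbb B/p_0|\le C2^{j|\mu|}$ and $|\mathbb A^+|\le C2^j$. In particular all the multipliers are bounded when $j=0$. In that case (12) follows by truncating to $|k|\le R$ and using the closedness of $A_\varepsilon$.

The term $\mu=0$ in $w$ equals $S\Phi$. The three estimates now follow from (10) and (12). ∎

### Proof of Theorem 1(a)

We keep the letters $u,f,\mathcal E_\varepsilon$ for the transforms at $z$. The function $U_\varepsilon=\mathcal T_\varepsilon u_\varepsilon$ solves $(M+A_\varepsilon)U_\varepsilon=f$. Since $u$ is deterministic, $A_\varepsilon u=Au$.

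Put $\Phi=\chi u$ and $\Gamma=qu$, so that $M(u+\Phi)=f-Au+\Gamma$. For any $W\in\operatorname{dom}A_\varepsilon$,
$$
(M+A_\varepsilon)(u+W-U_\varepsilon)=M(W-\Phi)+A_\varepsilon W+\Gamma .
$$
Since $\|(M+A_\varepsilon)^{-1}\|\le1/c$, it follows that
$$
\|\mathcal E_\varepsilon\|\le C|z|\,\|W-\Phi\|+C\|A_\varepsilon W+\Gamma\|. \tag{13}
$$

Apply Lemma 2 to $\Phi_j=\Delta_j\Phi$ and $\Gamma_j=\Delta_j\Gamma$, and take $W=\sum_{\delta_j\le1}(w_j+w_j')$. By (13) and orthogonality,
$$
\|\mathcal E_\varepsilon\|^2\le C\sum_{\delta_j\le1}\Big(|z|^2[\Phi_j]_{\delta_j}^2+[\Gamma_j]_{\delta_j}^2+|z|^2\delta_j^2\|\Gamma_j\|^2\Big)
+C\sum_{\delta_j>1}\Big(|z|^2\|\Phi_j\|^2+\|\Gamma_j\|^2\Big).
$$
Lemma 1 and the product rule for differences give
$$
\|\Phi_j\|+|z|^{-1}\|\Gamma_j\|\le C2^{-jn/2}\|u\|,
$$
$$
[\Phi_j]_\delta+|z|^{-1}[\Gamma_j]_\delta\le C2^{-jn/2}\big([u]_\delta+\delta\|u\|\big).
$$
Summing geometric series, we also have
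$$
\sum_{j\ge0}2^{-jn}\min(1,\delta_j)^2\le C\rho_n(\varepsilon)^2. \tag{14}
$$
Together with $\|u\|\le\|f\|/c$, these bounds yield
$$
\|\mathcal E_\varepsilon\|^2\le C|z|^2\sum_{\delta_j\le1}2^{-jn}[u]_{\delta_j}^2+C\rho_n(\varepsilon)^2|z|^4\|f\|^2 . \tag{15}
$$
Integrating over $z$ proves (a). ∎

### Proof of Theorem 1(b)

On $\mathbb R^n$, $A$ is necessarily the skew-adjoint multiplier $\mathrm i\mathbb A(D_x)$, and $[u]_\delta\le C\delta\|\nabla u\|$. Take difference quotients in $(M_{\rm hom}+A)u=f$ and use Lemma 1. This gives
$$
\|\nabla u\|\le C\big(\|\nabla f\|+|z|\|f\|\big).
$$
The first estimate follows from (14) and (15) by integration over $z$.

For the second, it suffices to prove $\|\nabla u\|\le C|z|\|f\|$. The matrix $\Theta M_{\rm hom}=\mathbb E[\Theta M(1+\chi)]$ is bounded by $C$. If $e\in V$, then $e+\chi e$ takes values in $V$, and so
$$
\operatorname{Re}\langle\Theta M_{\rm hom}e,e\rangle=\operatorname{Re}\mathbb E\langle\Theta M(e+\chi e),e+\chi e\rangle\ge c|e|^2 .
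$$
Take the spatial Fourier transform. The assumption on $f$ means $P(\xi)\hat f=0$, which implies $P(\xi)\Theta M_{\rm hom}\hat u=0$. Testing with $P(\xi)\hat u$ gives $|P\hat u|\le C|(1-P)\hat u|$. Therefore
$$
|\xi||\hat u|\le C|\mathbb A(\xi)\hat u|=C|\hat f-M_{\rm hom}\hat u|\le C|z||\hat f|. \qquad ∎
$$

### Proof of Theorem 1(c)

If $d(x)>\delta$ and $|h|\le\delta$, the segment from $x$ to $x+h$ lies in $Q$. Hence, for $u\in H^1(Q)^N$,
$$
[u]_\delta^2\le C\delta^2\|\nabla u\|^2+C\|1_{\{d\le2\delta\}}u\|^2.
$$
On a bounded Lipschitz domain, the trace inequality bounds the right side by $C\delta\|u\|_{H^1(Q)}^2$ for $\delta\le1$. For $n\ge2$ we have $\sum_j2^{-jn}\delta_j\le C\varepsilon$ and $\rho_n(\varepsilon)^2\le C\varepsilon$. Insert these bounds in (15) and integrate over $z$. ∎

## 5. Sharpness: proof of Theorem 1(d)

We use the acoustic operator
$$
A=\begin{pmatrix}0&\operatorname{div}\\ \nabla&0\end{pmatrix}
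$$
on $\mathbb C\times\mathbb C^n$, with basis $e_0,e_1,\dots,e_n$. Here $P(k)$ projects onto $\{0\}\times k^\perp$. Both examples satisfy (M1)–(M3) and have $\chi=0$. Thus, at each frequency,
$$
(M+A_\varepsilon)\mathcal E_\varepsilon=-qu. \tag{16}
$$
Below, $c'$ denotes positive constants independent of $\varepsilon$ and $z$.

**The whole space.** Let the $X_i$ be uniform on $\{1,2\}$, and let $M=\operatorname{diag}(zX_0,zI_n)$. Then $\Pi Me=0$ for every $e$. Hence $\chi=0$ and $qu=z(X_0-\frac32)u_0e_0$, where $u_0$ is the scalar component of $u$.

The stationary field generated by $X_0-\frac32$ has covariance $\frac14\prod_l(1-|x_l|)_+$. Its spectral measure therefore has a density, which is bounded below on $\{|k|\le1\}$.

By (16), $\|(1+A_\varepsilon)^{-1}qu\|\le(2+2|z|)\|\mathcal E_\varepsilon\|$. The operator $A_\varepsilon$ has symbol $\mathrm i\mathbb A(\xi+k/\varepsilon)$, and
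$$
\big|(1+\mathrm i\mathbb A(\xi+k/\varepsilon))^{-1}e_0\big|^2\ge\frac1{1+|\xi+k/\varepsilon|^2}\ge\frac1{2(1+|\xi|^2)(1+|k|^2/\varepsilon^2)} .
$$
It follows that
$$
\|\mathcal E_\varepsilon\|^2\ge c'\|u_0\|_{H^{-1}}^2\int_{|k|\le1}\frac{dk}{1+|k|^2/\varepsilon^2}\ge c'\rho_n(\varepsilon)^2\|u_0\|_{H^{-1}}^2 .
$$
Take $f=f_0e_0$ with $0\ne f_0\in C_c^\infty(\mathbb R\times\mathbb R^n)$. Then $f(t)\perp\ker A$, and $\hat u_0=z\hat f_0/(\frac32z^2+|\xi|^2)$ is not identically zero. Integration over $z$ shows that the rate is sharp in both estimates of (b).

**The cube.** Let $n\ge2$, $Q=(0,1)^n$ and $\nu=2$. Take the skew-adjoint realization with domain $H_0^1(Q)\times H(\operatorname{div},Q)$, and let
$$
M=z+\cos(2\pi y_1)\,e_1e_n^{\mathsf T}.
$$
The oscillating part has frequencies $k=(\pm2\pi,0,\dots,0)$, where $P(k)e_1=0$. So $\chi=0$ and $M_{\rm hom}=z$.

Let $0\neq g\in C_c^\infty(\mathbb R)$ and $f=g'(t)e_n$. Then $u=g(t)e_n$, and $qu=\hat g(z)\cos(2\pi y_1)e_1$. Put
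$$
\Xi=e^{-2\pi x_n/\varepsilon}\big(\cos(2\pi y_1)e_1-\sin(2\pi y_1)e_n\big).
$$
The field $\mathcal T_\varepsilon^{-1}\Xi$ is divergence free, so $A_\varepsilon\Xi=0$. Testing (16) with $\Xi$ gives
$$
|\langle M\mathcal E_\varepsilon,\Xi\rangle|=\tfrac12|\hat g(z)|\int_0^1e^{-2\pi x_n/\varepsilon}dx_n\ge c'\varepsilon|\hat g(z)| .
$$
Since $\|\Xi\|\le\varepsilon^{1/2}$, we obtain $\|\mathcal E_\varepsilon\|\ge c'\varepsilon^{1/2}|\hat g(z)|/|z|$. Integration over $z$ shows that (c) is sharp. ∎

**Remark.** The constant-rank assumption cannot be dropped from (b). For $N=1$, $A=\partial_1$ and $M=zX_0$, the whole-space computation applies with $k_1$ in place of $k$ in the denominator. It gives an error of at least $c'\varepsilon^{1/2}$ in every dimension.

## 6. The abstract theorem

In [NVW, §§2 and 4.2], the unitary operators $\mathcal T_\varepsilon$ act on a Hilbert space $H$ that carries two skew-adjoint operators,
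$$
A=\begin{pmatrix}0&C_d^*\\-C_d&0\end{pmatrix},\qquad A_s=\begin{pmatrix}0&C_s^*\\-C_s&0\end{pmatrix}.
$$
Their density axioms and commutation relations give the following property, which is all we use.

* **(A)** The space $\mathcal D=\operatorname{dom}A\cap\operatorname{dom}A_s$ is a core for $A_s$, and $A_\varepsilon=\mathcal T_\varepsilon A\mathcal T_\varepsilon^{-1}$ extends $(A+\varepsilon^{-1}A_s)|_{\mathcal D}$.

Let $\mathsf P$ be the orthogonal projection onto $\ker A_s$. The definition of their limit operator, after Remark 4.9, also uses the following property without listing it as a hypothesis.

* **(S)** The closure $A_0$ of $\mathsf PA|_{\operatorname{dom}A\cap\ker A_s}$ is skew-adjoint in $\ker A_s$.

**Theorem 3.** *Assume (A) and (S). Let $\mathcal M(z)\in L(H)$ be any material law with $\operatorname{Re}\mathcal M\ge c>0$, and let $\mathcal S_\varepsilon=(\mathcal T_\varepsilon^{-1}\mathcal M(\partial_t)\mathcal T_\varepsilon+A)^{-1}$. Then*
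$$
\mathcal T_\varepsilon\mathcal S_\varepsilon\mathcal T_\varepsilon^{-1}\longrightarrow\mathcal S_0:=(\mathsf P\mathcal M(\partial_t)\mathsf P+A_0)^{-1}\mathsf P
$$
*strongly on all of $L^2_\nu(\mathbb R;H)$. Without (S), even weak convergence can fail under the axioms of [NVW], for a block-diagonal law and data of the class considered there.*

The data in [NVW] satisfy $\mathcal T_\varepsilon f=f$, so this strengthens their Theorem 4.10. The convergence proof is the perturbed test function argument of Kurtz [K]. A related strong convergence result, under different axioms and for macroscopic data, is in [DGJ].

*Proof.* Fix $z$ and put $M=\mathcal M(z)$. The operators $R_\varepsilon=(M+A_\varepsilon)^{-1}$ and $R_0=(\mathsf PM\mathsf P+A_0)^{-1}\mathsf P$ have norm at most $1/c$.

For $U\in\operatorname{dom}A\cap\ker A_s$ and $W\in\mathcal D$, set $F=(M+A)U+A_sW$. Then $R_0F=U$, and
$$
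(M+A_\varepsilon)(U+\varepsilon W)=F+\varepsilon(M+A)W .
$$
Hence $R_\varepsilon F\to R_0F$.

These vectors $F$ form a subspace. By (A), its closure contains $\overline{\operatorname{ran}}A_s=(\ker A_s)^\perp$. It therefore also contains the vectors $\mathsf P(M+A)U$, which are dense in $\ker A_s$ by (S). Thus $R_\varepsilon\to R_0$ strongly on $H$. Dominated convergence in $z$ proves the first assertion.

For the counterexample, take
$$
Q=\{x\in\mathbb R^2:0<x_1-x_2<1\},\qquad H_d=L^2(Q),\qquad H_s=\mathbb C^2 .
$$
For $\sigma\in(0,1)$, consider the two-sided infinite staircase through $(\sigma,\sigma)$ that goes alternately one unit right and one unit up. Parametrize it by arclength $s$, with $0<s<1$ on a horizontal step.

Read a pair $(v_1,v_2)\in H_d^2$ as $v_1$ on horizontal steps and $v_2$ on vertical steps. This identifies $H_d^2$ unitarily with $L^2((0,1)\times\mathbb R)$. Let $C_d=\partial_s$. This operator is skew-adjoint, its domain contains $C_c^\infty(Q)^2$, and it acts there as $\operatorname{diag}(\partial_1,\partial_2)$.

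On $H_s$, let $E=\operatorname{diag}(0,1)$ and $\mathsf N=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$. Put
$$
\mathcal T_\varepsilon=e^{-\mathrm ix_2E/\varepsilon},\qquad C_s=\operatorname{diag}(0,\mathrm iE),\qquad \mathcal M_0(z)=\mathcal M_1(z)=z-\mathsf N\quad(\operatorname{Re}z>2).
$$
The operator $C_s$ is bounded and commutes with the strongly continuous unitary family $\mathcal T_\varepsilon$. The product rule gives $\mathcal T_\varepsilon C_d\mathcal T_{-\varepsilon}=C_d+\varepsilon^{-1}C_s$. So all the hypotheses listed in [NVW, Theorem 4.10] hold.

Take data $(f,-f)$, where $f=(f^0,0)$ with respect to the basis of $H_s$. These data lie in $\ker A_s$ and are fixed by every $\mathcal T_\varepsilon$. The unfolded solution is $(U,-U)$, where $U=(U^0,U^1)$ solves
$$
(\partial_t+\partial_s)U^0=f^0,\qquad \big(\partial_t+\partial_s+\mathrm i\varepsilon^{-1}1_{\rm vertical}\big)U^1=U^0 .
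$$
Choose $f^0$ so that $U^0=g(t)\phi(s)$, with nonzero, nonnegative $g\in C_c^\infty(\mathbb R)$ and $\phi\in C_c^\infty(0,1)$. On the next horizontal step, $2<s<3$,
$$
U^1=e^{-\mathrm i/\varepsilon}\int_0^1g(t-s+s')\phi(s')\,ds' .
$$
This has no weak limit as $\varepsilon\to0$. ∎

**Property (S) holds for constant-rank systems.** In the setting of Section 2, let $A$ be skew-adjoint and $A_s=\mathrm i\mathbb A(D)$. Then
$$
\ker A_s=L^2(Q)^N\oplus L^2(Q;\operatorname{ran}\Pi).
$$
Differentiating $\mathbb A(k)P(k)=0$ and multiplying by $P(k)$ gives $P(k)A_lP(k)=0$. So $\mathsf PA$ vanishes on $C_c^\infty(Q)\otimes\operatorname{ran}\Pi$.

The skew-symmetric operator $A_0$ therefore extends the skew-adjoint operator $A\oplus0$, and hence equals it. For deterministic $f$, the limit equation for $U=u+\Phi$ reads
$$
\mathbb E[MU]+Au=f,\qquad \Pi MU=0 .
$$
Thus $\mathcal S_0f=(1+\chi)u$, and the quantity estimated in Theorem 1 is exactly $(\mathcal T_\varepsilon\mathcal S_\varepsilon-\mathcal S_0)f$.

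## References

[AKM] S. Armstrong, T. Kuusi, J.-C. Mourrat, *Quantitative Stochastic Homogenization and Large-Scale Regularity*, Springer, 2019.

[BBLM] S. Boucheron, O. Bousquet, G. Lugosi, P. Massart, Moment inequalities for functions of independent random variables, *Ann. Probab.* 33 (2005).

[BCP] A. Benedek, A.-P. Calderón, R. Panzone, Convolution operators on Banach space valued functions, *Proc. Nat. Acad. Sci. USA* 48 (1962).

[BS] M. Birman, T. Suslina, Second order periodic differential operators. Threshold properties and homogenization, *St. Petersburg Math. J.* 15 (2004).

[CEW] S. Cooper, I. Essadeq, M. Waurick, Fibre homogenisation for time-dependent problems, arXiv:2407.09148.

[CH] V. T. Chu, V. H. Hoang, Homogenization of multiscale Maxwell wave equations, arXiv:1705.07407.

[CN] J. Conlon, A. Naddaf, On homogenization of elliptic equations with random coefficients, *Electron. J. Probab.* 5 (2000).

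[CW] S. Cooper, M. Waurick, Fibre homogenisation, arXiv:1706.00645.

[Da] P. Dario, Quantitative homogenization of differential forms, arXiv:1806.07760.

[DGJ] T. Dang, Y. Gorb, S. Jiménez Bolaños, A point-free theory of quantitative homogenization, arXiv:2608.05077.

[DGR] M. Duerinckx, A. Gloria, M. Ruf, A spectral ansatz for the long-time homogenization of the wave equation, arXiv:2303.07684.

[DO] M. Duerinckx, F. Otto, Higher-order pathwise theory of fluctuations in stochastic homogenization, *Stoch. Partial Differ. Equ. Anal. Comput.* 8 (2020).

[DS] M. Dorodnyi, T. Suslina, Homogenization of nonstationary periodic Maxwell system in the case of constant permeability, arXiv:2008.03047.

[GNO] A. Gloria, S. Neukamm, F. Otto, Quantitative estimates in stochastic homogenization for correlated coefficient fields, arXiv:1910.05530.

[GO] A. Gloria, F. Otto, An optimal variance estimate in stochastic homogenization of discrete elliptic equations, *Ann. Probab.* 39 (2011); The corrector in stochastic homogenization: optimal rates, stochastic integrability, and fluctuations, arXiv:1510.08290.

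[JO] M. Josien, F. Otto, The annealed Calderón–Zygmund estimate as convenient tool in quantitative stochastic homogenization, arXiv:2005.08811.

[K] T. Kurtz, A limit theorem for perturbed operator semigroups with applications to random evolutions, *J. Funct. Anal.* 12 (1973).

[NS] A. Naddaf, T. Spencer, Estimates on the variance of some homogenization problems, preprint, 1998.

[NVW] S. Neukamm, M. Varga, M. Waurick, Two-scale homogenization of abstract linear time-dependent PDEs, arXiv:1905.02945. Numbering and comments refer to the arXiv text.

[P] R. Picard, A structural observation for linear material laws in classical mathematical physics, *Math. Methods Appl. Sci.* 32 (2009).

[R] B. Raiță, Potentials for $\mathcal A$-quasiconvexity, *Calc. Var. Partial Differential Equations* 58 (2019).

[St] E. M. Stein, *Harmonic Analysis*, Princeton University Press, 1993.
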